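# A short proof of the structure theorem for critical measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez-Finkelshtein and Rakhmanov proved that a critical measure of the logarithmic energy in the field of finitely many point charges lives on trajectories of a rational quadratic differential, which is closed when the charges are real. We give a short proof of this theorem for signed measures and complex charges. Once the fixed charges are added to the measure, the quadratic equation for its Cauchy transform follows from linear algebra and one elementary inequality. A single observation on embedded curves then yields both the finiteness of the support and the closedness of the differential. No global theory of quadratic differentials is used.

**Contents**

1. Stieltjes' electrostatic problem
2. Continuous critical measures
3. Rational quadratic differentials: the local picture
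4. Structure of critical measures in a field of point charges

## 1. Stieltjes' electrostatic problem

Fix a set $\mathcal A=\{a_0,\dots,a_p\}$ of distinct points of $\mathbb C$, and put a charge $\rho_j/2$ at each $a_j$. For real points and positive charges, Stieltjes observed in 1885 that free unit charges, repelling by the logarithmic law, come to rest at the zeros of a polynomial solution of
$$
A y''+By'+Vy=0,\qquad A(z)=\prod_{j=0}^p(z-a_j),\qquad \frac{B(z)}{A(z)}=\sum_{j=0}^p\frac{\rho_j}{z-a_j},
$$
where $V$ is a suitable polynomial. For complex data the zeros still form a stationary configuration, though no longer a minimizing one. To describe their limit distributions, Martínez-Finkelshtein and Rakhmanov [6] introduced *continuous critical measures*. Their main theorem [6, Theorem 5.1] identifies the support of such a measure with a union of trajectories of a quadratic differential $-R(z)\,dz^2$. It has become a basic tool in the theory of $S$-curves [1, 4, 5, 8].

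The proof in [6] has three stages. The first and longest establishes a quadratic equation for the Cauchy transform. The Schiffer variation $A(x)/(x-z)$ may have its pole on the unknown support, so it is cut off near $z$. The resulting double integral is split into six parts, and two successive limits are taken. Kuijlaars and Silva [5, Section 3] simplified this stage in their treatment of polynomial fields, and Alves and Silva [1] extended their method to semiclassical fields. Both papers deal with positive measures, not assumed compactly supported, and enlarge the class of admissible variations in several approximation steps. Related quadratic identities occur in the study of reflectionless measures [7] and as the loop equations of random matrix theory.

The second stage describes the measure near a regular point of the differential, by an argument of Bergkvist and Rullgård [3, Lemma 4]. Rodiac [9] obtained a description of the same kind for stationary harmonic functions, where $R$ appears as the Hopf differential.

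The third stage is global, and rests on the fact that the potential is constant along trajectories. This idea appears in [6] and in the work of Shapiro, Takemura and Tater [10]. Baryshnikov and Shapiro [2] developed it with the help of Jenkins' basic structure theorem.

Our goal is a complete proof in which each stage takes only a few lines. We keep the plan of [6], the local argument of [3], and the idea of reaching a singular variation by a limit under the integral sign [1, 5, 6]. The simplifications are the following.

- The free and fixed charges are treated as one measure. Criticality then says that a linear functional of the variation depends only on its values on $\mathcal A$. This gives $R$ directly in partial fractions, without auxiliary polynomials.
- The divided differences of the standard smoothed Cauchy kernel are dominated by those of the Cauchy kernel itself. This replaces all cutoffs and decompositions of the integral.
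- The support of the measure and the level sets of the potential are closed embedded curves in the punctured sphere. One compactness argument handles both.

Sections 2 and 3 contain definitions and textbook facts. The theorem is stated and proved in Section 4.

## 2. Continuous critical measures

Let $\rho_0,\dots,\rho_p\in\mathbb C$, with zero values allowed, and put
$$
\sigma\stackrel{\rm def}{=}\sum_{j=0}^p\frac{\rho_j}{2}\,\delta_{a_j},\qquad
\Phi(z)\stackrel{\rm def}{=}-\sum_{j=0}^p\frac{\rho_j}{2}\log(z-a_j),\qquad
\varphi\stackrel{\rm def}{=}\operatorname{Re}\Phi .
$$
Let $\mu$ be a finite real (signed) Borel measure with compact support in $\mathbb C$ and finite weighted energy
$$
E_\varphi(\mu)\stackrel{\rm def}{=}\iint\log\frac1{|x-y|}\,d\mu(x)\,d\mu(y)+2\int\varphi\,d\mu .
$$
In particular, $\mu$ has no atoms. Its support may meet $\mathcal A$.

For a smooth function $h:\mathbb C\to\mathbb C$ and $t\in\mathbb R$, denote by $\mu^t$ the image of $\mu$ under $x\mapsto x+th(x)$.

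**Definition 2.1** ([6, Definition 3.2]). The measure $\mu$ is *$(\mathcal A,\varphi)$-critical* if
$$
\frac{d}{dt}E_\varphi(\mu^t)\Big|_{t=0}=0
$$
for every smooth $h$ vanishing on $\mathcal A$.

If $\varphi$ is multivalued, it is continued along the path $t\mapsto x+th(x)$. Its increment does not depend on the initial branch.

We write
$$
U^\mu(z)\stackrel{\rm def}{=}\int\log\frac1{|x-z|}\,d\mu(x),\qquad
C^\mu(z)\stackrel{\rm def}{=}\int\frac{d\mu(x)}{x-z}
$$
for the potential and the Cauchy transform. By Fubini's theorem, both integrals converge absolutely almost everywhere with respect to area and define locally integrable functions. In the sense of distributions,
$$
2\,\partial_zU^\mu=C^\mu,\qquad \partial_{\bar z}C^\mu=-\pi\mu,\qquad \Delta U^\mu=-2\pi\mu. \tag{2.1}
$$
Since $\Phi'=C^\sigma$, the *total charge* $\nu\stackrel{\rm def}{=}\mu+\sigma$ has Cauchy transform $C^\nu=C^\mu+\Phi'$.

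## 3. Rational quadratic differentials: the local picture

Let $R\not\equiv0$ be rational, and suppose that $\varpi=-R(z)\,dz^2$ has poles of order at most two on $\overline{\mathbb C}$. The zeros and poles of $\varpi$ are its *singular points*. The remaining points are *regular*, and we denote their set by $X$.

Near $z_0\in X$ we use the conformal coordinate
$$
\xi=s+i\tau=\int_{z_0}^z\sqrt{R(x)}\,dx .
$$
A neighborhood $\{|s|<\delta,\ |\tau|<\delta\}$ is called a *square centered at $z_0$*. A *trajectory* is a maximal curve in $X$ along which $\varpi>0$, that is, along which $s$ is locally constant. Lengths are measured with the element $\frac1\pi|\sqrt R\,dz|$.

A trajectory is *closed* if it is a Jordan curve. It is *critical* if each of its two ends tends to a zero or a simple pole. The differential is *closed* if every trajectory is closed or critical.

At a singular point $b$ of order $n\ge-2$ there is a conformal coordinate $w$, with $w(b)=0$, in which
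$$
R\,dz^2=w^n\,dw^2\quad(n\ge-1),\qquad\qquad R\,dz^2=\lambda^2\,\frac{dw^2}{w^2}\quad(n=-2).
$$
Here $\lambda^2\neq0$ is the leading coefficient of $R\,dz^2$ in any local coordinate. These normal forms come from integrating the expansion of $\sqrt R$ term by term; see [11, §§6–7].

Choose small disjoint discs $D_b=\{|w|<r\}$ about the singular points. In $D_b$ the trajectories are the curves $\operatorname{Re}w^{n/2+1}=\mathrm{const}$ or $\operatorname{Re}(\lambda\log w)=\mathrm{const}$, respectively. Therefore:

- **(a)** If $b$ is a zero or a simple pole, no trajectory is entirely contained in $D_b$.
- **(b)** If $b$ is a double pole and $\lambda\in\mathbb R$, every trajectory meeting $D_b$ is a circle $|w|=\mathrm{const}$, of length $2|\lambda|$.
- **(c)** If $b$ is a double pole and $\lambda\notin\mathbb R$, every trajectory meeting $D_b$ runs into $b$ along a ray or a spiral, and has infinite length.

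Nothing else about quadratic differentials will be needed.

## 4. Structure of critical measures in a field of point charges

### 4.1. The main theorem

**Theorem 4.1.** *Let $\mu$ be an $(\mathcal A,\varphi)$-critical measure. There is a rational function $R$, with no poles outside $\mathcal A$, such that $(C^\mu+\Phi')^2=R$ almost everywhere and the following statements hold for $\varpi=-R(z)\,dz^2$.*

*(i) The function $R$ has a double pole at $a_j$ if $\rho_j\ne0$, and at most a simple pole there if $\rho_j=0$. Moreover,*
$$
R(z)=\Big(\frac\kappa z\Big)^2+\mathcal O\Big(\frac1{z^3}\Big),\quad z\to\infty,\qquad
\kappa\stackrel{\rm def}{=}\mu(\mathbb C)+\frac12\sum_{j=0}^p\rho_j .
$$

*(ii) The support of $\mu$ is the union of finitely many closed or critical trajectories of $\varpi$, together with their endpoints. On these trajectories $d|\mu|=\frac1\pi|\sqrt R\,dz|$.*

*(iii) If all $\rho_j$ are real, then $\varpi$ is closed.*

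**Remark 4.2.** This contains [6, Theorem 5.1]. There the number of trajectories in the support is asserted to be finite for real $\rho_j$, a restriction that our argument does not require.

We prove one lemma for each stage described in Section 1.

### 4.2. The quadratic equation

**Lemma 4.3.** *There are constants $c_0,\dots,c_p\in\mathbb C$ such that*
$$
C^\nu(z)^2=R(z)\stackrel{\rm def}{=}\sum_{j=0}^p\left(\frac{\rho_j^2/4}{(z-a_j)^2}+\frac{c_j}{z-a_j}\right) \tag{4.1}
$$
*at every $z\notin\mathcal A$ where $\int|x-z|^{-1}\,d|\mu|(x)<\infty$, and hence almost everywhere.*

*Proof.* For smooth $h$ put
$$
h[x,y]\stackrel{\rm def}{=}\frac{h(x)-h(y)}{x-y},\qquad
L(h)\stackrel{\rm def}{=}\iint_{x\ne y}h[x,y]\,d\nu(x)\,d\nu(y).
$$
The divided difference is bounded on bounded sets, so $L$ is a well-defined complex-linear functional. If $h$ vanishes on $\mathcal A$, then for small $t$,
$$
E_\varphi(\mu^t)-E_\varphi(\mu)=-\operatorname{Re}\iint_{x\ne y}\log\big(1+t\,h[x,y]\big)\,d\nu(x)\,d\nu(y).
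$$
Indeed, $\mu\otimes\mu$ contributes the increment of the unweighted energy. The two mixed products contribute the increment of $2\int\varphi\,d\mu$, and $\sigma\otimes\sigma$ contributes nothing.

Differentiating at $t=0$ gives $\operatorname{Re}L(h)=0$, and replacing $h$ by $ih$ gives $L(h)=0$. By linearity, the value of $L$ at an *arbitrary* smooth $h$ depends only on the restriction of $h$ to $\mathcal A$. Thus there are constants $c_j$ such that
$$
L(h)=\sum_{j=0}^pc_j\,h(a_j)\qquad\text{for all smooth }h. \tag{4.2}
$$

Fix $z$ as in the statement and, for $\varepsilon>0$, take
$$
h_\varepsilon(x)=\frac{\overline{x-z}}{|x-z|^2+\varepsilon}.
$$
As $\varepsilon\to0$, this tends to $1/(x-z)$ for every $x\ne z$. With $\alpha=x-z$ and $\beta=y-z$,
$$
h_\varepsilon(x)-h_\varepsilon(y)=\frac{\varepsilon\,\overline{(x-y)}-\bar\alpha\bar\beta\,(x-y)}{(|\alpha|^2+\varepsilon)(|\beta|^2+\varepsilon)}.
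$$
The numerator has modulus at most $(|\alpha\beta|+\varepsilon)|x-y|$. By the Cauchy–Schwarz inequality, the denominator is at least $(|\alpha\beta|+\varepsilon)^2$. Hence
$$
\big|h_\varepsilon[x,y]\big|\le\frac1{|x-z|\,|y-z|}.
$$
The right-hand side is integrable with respect to $|\nu|\otimes|\nu|$, so dominated convergence in (4.2) gives
$$
\iint_{x\ne y}\frac{d\nu(x)\,d\nu(y)}{(x-z)(y-z)}=\sum_{j=0}^p\frac{c_j}{z-a_j}.
$$
The only atoms of $\nu$ are those of $\sigma$, so the same integral over the diagonal $x=y$ equals $\sum_j(\rho_j/2)^2(z-a_j)^{-2}$. Adding the two integrals yields (4.1). ∎

Assertion (i) can be read off from (4.1), since $C^\nu(z)=-\kappa/z+\mathcal O(z^{-2})$ at infinity.

If $R\equiv0$, then $\nu=-\frac1\pi\partial_{\bar z}C^\nu=0$. As $\mu$ has no atoms, this means $\mu=\sigma=0$, and nothing remains to prove. We assume from now on that $R\not\equiv0$. Then Section 3 applies. The double poles of $\varpi$ are the points $a_j$ with $\rho_j\ne0$, where $\lambda=\rho_j/2$, and the point $\infty$ if $\kappa\ne0$, where $\lambda=\kappa$.

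### 4.3. The total potential near a regular point

Put $u\stackrel{\rm def}{=}U^\mu+\varphi$. A finite point of $X$ carries no fixed charge, so $\varphi$ has a harmonic branch near it. If $\infty\in X$, then $\kappa=0$, the logarithmic terms of $U^\mu$ and $\varphi$ cancel, and a branch of $u$ extends harmonically to $\infty$. Thus $u$ has a real single-valued branch near every point of $X$.

**Lemma 4.4.** *Every $z_0\in X$ is the center of a square $Q$ in which, for some constant $c$ and a fixed sign, one of the following holds:*

1. *$u=c\pm s$ almost everywhere, and $\mu$ vanishes on $Q$;*
2. *$u=c\pm|s|$ almost everywhere, and $\mu|_Q$ is the measure $\mp\frac1\pi\,d\tau$ on the segment $\{s=0\}$.*

**Remark 4.5.** The argument below is that of [3] and [6], written in terms of the potential. Compare also [9, Theorem 1.1].

*Proof.* By (2.1) and (4.1), we have $(2\partial_zu)^2=R$ almost everywhere and $\Delta u=-2\pi\mu$ near $z_0$. Pass to the coordinate $\xi$ in a small square, identifying $\mu$ with its image. Since $d\xi^2=R\,dz^2$ and the measure $\Delta u$ is conformally invariant, these equations become
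$$
(u_s-iu_\tau)^2=1\quad\text{a.e.},\qquad u_{ss}+u_{\tau\tau}=-2\pi\mu .
$$
As $u$ is real, its weak derivatives satisfy $u_\tau=0$ and $u_s\in\{-1,1\}$ almost everywhere. So $u=f(s)$ almost everywhere, where $f$ is Lipschitz and $|f'|=1$ almost everywhere.

The second equation now reads $f''\otimes d\tau=-2\pi\mu$. Hence $f''$ is a finite measure, and $f'$ agrees almost everywhere with a function of bounded variation. That function has one-sided limits at $0$. Since $f'$ takes only the values $\pm1$, it is almost everywhere constant on a short interval on each side of $0$.

After shrinking the square, we therefore have $f=c\pm s$ or $f=c\pm|s|$. Accordingly $f''=0$ or $f''=\pm2\delta_0$, which gives the stated form of $\mu$. ∎

### 4.4. From the local to the global structure

Call a set $\Gamma\subset X$ *tame* if it is closed in $X$ and each of its points is the center of a square $Q$ with $\Gamma\cap Q=\{s=0\}$.

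**Lemma 4.6.** *A tame set $\Gamma$ is a union of trajectories. Each compact set $K\subset X$ meets only finitely many of them. Each of them either is closed or tends to a singular point at both ends.*

*Proof.* Along any trajectory, membership in $\Gamma$ is both an open and a closed condition. So a trajectory that meets $\Gamma$ is contained in it. By tameness, these trajectories are disjoint relatively open subsets of $\Gamma$. Hence only finitely many meet the compact set $\Gamma\cap K$.

It also follows that each such trajectory $\gamma$ is a closed subset of $X$ and a connected embedded one-dimensional manifold. Suppose that $\gamma$ is not a Jordan curve, so that it is homeomorphic to $\mathbb R$. Take
$$
K=\overline{\mathbb C}\setminus\bigcup_bD_b. \tag{4.3}
$$
Since $\gamma\cap K$ is compact, each end of $\gamma$ eventually stays outside $K$, and so, by connectedness, inside a single disc $D_b$. The discs can be taken arbitrarily small, so this end tends to $b$. ∎

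*Proof of Theorem 4.1.* Assertion (i) was proved in Section 4.2.

(ii) By Lemma 4.4, the set $\Gamma=\operatorname{supp}(\mu)\cap X$ is tame, and $d|\mu|=\frac1\pi|\sqrt R\,dz|$ on it. Thus $\Gamma$ is a union of trajectories whose total length is $|\mu|(\mathbb C)<\infty$.

Consequently $\Gamma$ misses the discs of type (c) and contains only finitely many circles in the discs of type (b). By (a), all its other trajectories meet the compact set (4.3), so they are finite in number by Lemma 4.6. No trajectory in $\Gamma$ ends at a double pole, so by the same lemma each is closed or critical.

Finally, $\operatorname{supp}(\mu)$ differs from $\Gamma$ by a finite set, and it has no isolated points because $\mu$ has no atoms. Hence $\operatorname{supp}(\mu)=\overline\Gamma$.

(iii) If all $\rho_j$ are real, then $u$ is single-valued. By Lemma 4.4 it agrees almost everywhere with a continuous function on $X$, which we also call $u$. In both cases of that lemma,
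$$
\{u=u(z_0)\}\cap Q=\{s=0\}.
$$
Thus every level set of $u$ is tame. These sets cover $X$, so by Lemma 4.6 every trajectory either is closed or tends to a singular point at both ends. Since $\kappa$ is also real, all double poles are of type (b), and no trajectory ends at one of them. Every trajectory is therefore closed or critical. ∎
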